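# Approximate Bayesian computation under model misspecification: Gaussian limits, a cube-root barrier and valid inference from one run

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how approximate Bayesian computation behaves when the model is misspecified and only a small fraction of the simulations is kept. At the acceptance rates recommended for correct models, the posterior is asymptotically Gaussian. It is much too wide, and its mean has a bias that grows as the acceptance rate falls. Unless one explicit vector vanishes, no acceptance rate above $e^{-cn}$ makes the posterior contract to the pseudo-true value faster than $n^{-1/3}$. We also identify the limit of regression adjustment. Finally, we obtain from a single run a specification test, and confidence sets that are valid whether or not the model is correct. Two normal examples illustrate the formulae.

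## 1 Introduction

Approximate Bayesian computation draws parameters from the prior and keeps those whose simulated data resemble the observed data. For correctly specified models its large-sample theory is well developed (Li & Fearnhead, 2018; Frazier et al., 2018). With $n$ observations and $p$ parameters, that theory asks for an acceptance rate $\alpha=o(n^{-p/2})$ if the output is to behave like a posterior distribution.

Much less is known when the simulator cannot reproduce the observed summaries. Frazier et al. (2020) prove concentration on a pseudo-true value $\theta^*$, derive non-Gaussian limits for the posterior, and show that regression adjustment can concentrate elsewhere. Ridgway (2017), Bernton et al. (2019) and Legramanti et al. (2025) give concentration bounds for other kernels and distances, and Kelly et al. (2025) review the field. Ramírez-Hassan & Frazier (2022) build a specification test on the posterior mean. They motivate it by the non-Gaussian shape of the misspecified posterior, and note that the behaviour of its mean is an open question.

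The limits of Frazier et al. (2020) require the tolerance to lie at most $O(n^{-1/2})$ below the smallest attainable distance. This forces $\alpha$ to be of order $n^{-p/4}$ or larger, which excludes all the recommended acceptance rates. We treat the excluded range, down to exponentially small $\alpha$. The governing quantity is
$$L=\log(1/\alpha)-\frac p4\log n .$$

As $L\to\infty$, the posterior becomes Gaussian, with spread of order $(nL)^{-1/4}$ and bias of order $(L/n)^{1/2}$. The posterior mean is asymptotically normal but in general not root-$n$ consistent. The spread and the bias balance at $L\asymp n^{1/3}$. There the contraction rate reaches its best value $n^{-1/3}$, and the coverage of credible intervals drops from one to zero. These results allow dependent data, discrete summaries and the maximum mean discrepancy.

Regression adjustment has a different, explicit limit, together with a Monte Carlo error that grows with $L$. Valid inference can be recovered by accepting more draws and extrapolating across two acceptance rates, with no further simulation.

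Our tail estimate uses the classical tilting method of Bahadur & Rao (1960), under a condition of the kind used by Chaganty & Sethuraman (1993) and Féray et al. (2016). That a search among very many random candidates shifts the law of the winner is familiar from random coding (Zamir & Rose, 2001). Miller & Dunson (2019) and Schmon et al. (2020) relate tolerances to tempered and generalised posteriors. Our extrapolation is Richardson's, applied to a misspecified analogue of the expansion of the posterior mean in Frazier et al. (2018). The variance estimate is in the spirit of Efron (2015), and the test has the form introduced by Gouriéroux et al. (1993). For synthetic likelihood, adjusted intervals under misspecification are given by Frazier et al. (2021).

## 2 Model misspecification in approximate Bayesian computation

Let $\pi$ be a prior density on $\Theta\subset\mathbb R^p$, and let $z\sim P_\theta$ be a simulated data set of the same size $n$ as the observed data $y$. The summary $\eta$ takes values in a separable Hilbert space, and the distance is $D=\|\eta(z)-\eta(y)\|$. For the maximum mean discrepancy, $\eta$ is the empirical kernel mean.

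> **Algorithm 1.** Accept and reject.
> (1) For $i=1,\dots,N$, draw $\theta^i\sim\pi$ and $z^i\sim P_{\theta^i}$, and compute the distance $D^i$.
> (2) Keep the $\delta$ draws with the smallest distances, breaking ties at random.

Given $y$ and $\alpha\in(0,1]$, let $\epsilon$ be an $\alpha$-quantile of $D$ under the prior predictive law. Accept when $D<\epsilon$, and randomise when $D=\epsilon$ so that the acceptance probability is exactly $\alpha$. Write $\Pi_\alpha$ for the law of $(\theta,z)$ given acceptance, and also for its $\theta$-marginal.

The randomised probability transform of $D$ is uniform. Its $(\delta+1)$th smallest value $\hat\alpha$ is therefore $\mathrm{Beta}(\delta+1,N-\delta)$. Given $\hat\alpha$, the retained draws in random order are independent with law $\Pi_{\hat\alpha}$; compare Biau et al. (2015). Replacing $\alpha=\delta/N$ by $\hat\alpha$ changes $L$ by $O_P(1)$, which affects none of the conclusions of Section 3.

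Let $b(\theta)$ and $b_0$ be the probability limits of $\eta(z)$ and $\eta(y)$, and put
$$\theta^*=\arg\min_\theta\|b(\theta)-b_0\|,\qquad \epsilon^*=\|b(\theta^*)-b_0\| .$$
The model is misspecified if $\epsilon^*>0$. Let $B=\nabla b(\theta^*)$, let $H$ be the Hessian of $\|b(\theta)-b_0\|^2/2$ at $\theta^*$, and let $\Gamma=H^{-1}B^\top$. Write $V(\theta)$ for the asymptotic covariance of $n^{1/2}\eta(z)$, and $\hat\theta$ for the minimiser near $\theta^*$ of $\|b(\theta)-\eta(y)\|$.

Assumptions 1–3, stated in the Appendix, are maintained throughout. They require smoothness in $\theta$, a well-separated minimum, and exponential moments for the simulated statistics from which $\eta(z)$ is computed. No density is needed. Heavy-tailed averages and the Wasserstein distance are not covered. All proofs are in the Appendix.

## 3 The posterior under model misspecification

In this section $\epsilon^*>0$ and $\eta(y)-b_0=O_P(n^{-1/2})$. Define
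$$u(\theta)=\frac{b_0-b(\theta)}{\|b_0-b(\theta)\|},\qquad \sigma^2(\theta)=\langle u(\theta),V(\theta)u(\theta)\rangle ,$$
so that $\sigma(\theta)$ is the asymptotic standard deviation of $n^{1/2}D$ for fixed data. We assume $\sigma_*=\sigma(\theta^*)>0$, and set
$$v_*=\epsilon^*H^{-1}\nabla\sigma(\theta^*),\qquad \Sigma_*=\epsilon^*\sigma_*H^{-1}.$$

Informally, a simulation is accepted only if its distance falls about $(2L)^{1/2}$ standard deviations below its mean. The algorithm thus minimises roughly $\|b(\theta)-b_0\|-(2L/n)^{1/2}\sigma(\theta)$, and favours parameter values at which the distance is noisy.

**Theorem 1.** *There is a smooth non-random curve $\vartheta$, with $\vartheta(0)=\theta^*$ and $\vartheta'(0)=v_*$, such that if $L\to\infty$ and $L=o(n/\log^2n)$, then*
$$\Big\|\Pi_\alpha-N\Big[\vartheta\{(2L/n)^{1/2}\},\ (2nL)^{-1/2}\Sigma_*\Big]\Big\|_{\rm TV}\to0$$
*in probability.*

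For $\alpha=n^{-A}$ with $A>p/4$, the spread is of order $(n\log n)^{-1/4}$. The limit does not involve $y$, because the sampling error of the data is negligible on this scale. Coverage therefore obeys a zero–one law.

**Corollary 1.** *In the setting of Theorem 1, let $L/n^{1/3}\to\ell\in[0,\infty]$. Fix a coordinate $j$, with $v_{*j}\ne0$ if $\ell=\infty$, and fix $q>0$. The equal-tailed credible interval of level $2\Phi(q)-1$ covers $\theta^*_j$ with probability tending to one if*
$$(2\ell)^{3/4}\,|v_{*j}|<q\,(\Sigma_{*jj})^{1/2},$$
*and with probability tending to zero if the reverse strict inequality holds.*

The next result answers the question about the posterior mean.

**Theorem 2.** *If $L\to\infty$ and $L=o(n^{1/2})$, the mean $\bar\theta_\alpha$ of $\Pi_\alpha$ satisfies*
$$\bar\theta_\alpha=\hat\theta+(2L/n)^{1/2}v_*+o_P(n^{-1/2}).$$
*If also $n^{1/2}\{\eta(y)-b_0\}\Rightarrow N(0,V_0)$, then*
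$$n^{1/2}(\bar\theta_\alpha-\theta^*)-(2L)^{1/2}v_*\Rightarrow N(0,\Gamma V_0\Gamma^\top).$$
*Both statements hold for the average of the draws from Algorithm 1 if $\delta^2L/n\to\infty$.*

In this range the mean is root-$n$ consistent for $\theta^*$ exactly when $v_*=0$. With $u=u(\theta^*)$ and $V=V(\theta^*)$,
$$\nabla\sigma^2(\theta^*)=\big(\langle u,\partial_jV(\theta^*)u\rangle\big)_{j\le p}-2B^\top Vu/\epsilon^* .$$
So $v_*=0$ imposes $p$ equations, which can fail even when $V(\theta)$ is constant. When they fail, no choice of tolerance restores the parametric rate.

**Theorem 3.** *Suppose $v_*\neq0$. There is $c_0>0$ with the following properties.*

*(i) If $L\to\infty$ and $L\le c_0n$, then under $\Pi_\alpha$ the ratio*
$$\frac{\|\theta-\theta^*\|}{(nL)^{-1/4}+(L/n)^{1/2}}$$
*is bounded and bounded away from zero in probability.*

*(ii) For every sequence $d_n=o(n^{-1/3})$,*
$$\sup_{\alpha\ge e^{-c_0n}}\Pi_\alpha(\|\theta-\theta^*\|\le d_n)\to0$$
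*in probability. The same holds uniformly over all rules that accept with probability $K(D)$, where $K$ is non-increasing and the overall acceptance probability is at least $e^{-c_0n/2}$.*

Part (ii) concerns the target distribution, so it applies equally to Markov chain and sequential samplers. By part (i), rejection sampling needs $\log N\asymp n^{1/3}$ to attain the rate $n^{-1/3}$.

We turn to the regression adjustment of Beaumont et al. (2002), in its unweighted form. It replaces each retained $\theta^i$ by $\theta^i_{\rm adj}=\theta^i+\hat\beta^\top\{\eta(y)-\eta(z^i)\}$, where $\hat\beta$ is the least squares slope of $\theta$ on $\eta(z)$. Suppose that $\eta\in\mathbb R^k$, that $V$ is positive definite and that $B$ has rank $p$. Define
$$\Sigma_0=(B^\top V^{-1}B)^{-1},\qquad M=\Sigma_0B^\top V^{-1},$$
$$\chi_j=\operatorname{tr}\{\Gamma\Gamma^\top\nabla^2b_j(\theta^*)\}\quad(j=1,\dots,k),\qquad \varsigma^2=1+\tfrac12\operatorname{tr}(\Gamma\Gamma^\top B^\top B),$$
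$$\theta_{\rm reg}=\theta^*+M\Big\{b_0-b(\theta^*)-\frac{\epsilon^{*2}}{2\varsigma^2}\,\chi\Big\}.$$

**Theorem 4.** *Let $\delta\to\infty$, $L\to\infty$ and $\log L=o(\log n)$. The average of the adjusted draws satisfies*
$$\bar\theta_{\rm adj}=\theta_{\rm reg}+\frac{\epsilon^*}{\sigma_*\varsigma}\Big(\frac{2L}{\delta}\Big)^{1/2}Z_n+o_P\{1+(L/\delta)^{1/2}\},\qquad Z_n\Rightarrow N(0,\Sigma_0).$$
*The empirical law of $n^{1/2}(\theta^i_{\rm adj}-\bar\theta_{\rm adj})$ converges weakly, in probability, to $N(0,\Sigma_0)$.*

The adjusted posterior thus has the width appropriate to a correct model, but is centred elsewhere. For linear $b$, the point $\theta_{\rm reg}$ is the generalised least squares fit with weight $V^{-1}$, and the term in $\chi$ is the effect of curvature. If $\delta$ grows more slowly than $L$, the centre diverges.

## 4 A test and confidence sets from one run

We now allow $\epsilon^*\ge0$. Suppose that $\eta\in\mathbb R^k$ with $k>p$, that $V$ is positive definite, that $B$ has rank $p$, and that $\pi$ is three times continuously differentiable near $\theta^*$. Let
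$$n^{1/2}\{\eta(y)-b_n\}\Rightarrow N(0,V_0),\qquad b_n\to b_0,$$
where $V_0$ is positive definite and has a consistent estimator $\hat V_0$. The sequence $b_n$ is arbitrary, so correct specification and local and fixed misspecification are all included. Let $\theta_n^*$ minimise $\|b(\theta)-b_n\|$ near $\theta^*$.

> **Algorithm 2.** Extrapolation across two acceptance rates.
> (1) From one set of $N$ simulations, average $\theta$ and $\eta(z)$ over the $\delta$ nearest draws, giving $(\bar\theta_1,\bar\eta_1)$, and over the $\lceil2^{p/2}\delta\rceil$ nearest draws, giving $(\bar\theta_2,\bar\eta_2)$.
> (2) Set $\tilde\theta=2\bar\theta_1-\bar\theta_2$ and $\tilde\eta=2\bar\eta_1-\bar\eta_2$.
> (3) With $\epsilon$ the $(\delta+1)$th smallest distance, compute from the $\delta$ nearest draws
> $$\hat\Gamma=\frac{2\,\widehat{\rm cov}(\theta,\eta)}{{\rm ave}(\epsilon^2-D^2)},\qquad \hat B=\widehat{\rm cov}(\eta,\theta)\,\widehat{\rm cov}(\theta)^{-1}.$$
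> (4) Set $\mathcal J=n\min_t\|\hat V_0^{-1/2}\{\eta(y)-\tilde\eta-\hat Bt\}\|^2$.

**Theorem 5.** *Let $\delta\ge n^{3/4}$ and $\delta/N\asymp n^{-\nu p/2}$, with $1/4<\nu<1/3$. Then $\tilde\theta=\hat\theta+o_P(n^{-1/2})$ and*
$$n(\tilde\theta-\theta_n^*)^\top(\hat\Gamma\hat V_0\hat\Gamma^\top)^{-1}(\tilde\theta-\theta_n^*)\Rightarrow\chi^2_p .$$
*If $b_n=b(\theta^*)+n^{-1/2}\zeta$, then $\mathcal J$ converges to a $\chi^2_{k-p}$ variable with noncentrality $\min_t\|V_0^{-1/2}(\zeta-Bt)\|^2$. If $\epsilon^*>0$, then $\mathcal J/n$ converges in probability to a positive constant.*

The confidence set needs no preliminary test and no derivatives of $b$. With $\nu=3/10$, it suffices to take $N\asymp n^{3/4+3p/20}$, which is of smaller order than $n^{p/2}$ when $p\ge3$.

## 5 Examples

Both examples use the sample mean and variance as summaries, with a smooth prior on a compact interval. The numbers are evaluations of the formulae above; we report no simulations.

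### 5.1 A simple normal example

Let the simulator be $N(\theta,1)$, and let the true variance differ from one by $\epsilon^*$. This is the example of Frazier et al. (2020) and Ramírez-Hassan & Frazier (2022). Here $H=1$, $\sigma_*^2=2$ and $v_*=0$. The posterior variance is asymptotically $\epsilon^*(nL)^{-1/2}$, against $1/n$ for the exact posterior.

Also $\theta_{\rm reg}=\theta^*$ and $\varsigma^2=3/2$, so the random term in Theorem 4 has standard deviation $\epsilon^*\{2L/(3\delta)\}^{1/2}$. In this example any non-vanishing displacement caused by regression adjustment is Monte Carlo error.

### 5.2 A normal example with equal mean and variance

Let the simulator be $N(\theta,\theta)$, with $\theta$ bounded away from zero, and let the data be $N(1,3)$. Then $\theta^*=2$, $\epsilon^{*2}=2$, $H=2$ and $\sigma_*^2=5$, so that $v_*=-3/(4\sqrt{10})$ and $\Sigma_*=\sqrt{10}/2$.

The posterior has bias about $-0.34(L/n)^{1/2}$ and variance about $1.12(nL)^{-1/2}$. The limiting coverage of the 95% interval falls from one to zero at $L\approx11.3\,n^{1/3}$. Regression adjustment targets $\theta_{\rm reg}=1.4$, whereas the exact posterior concentrates at $(\sqrt{17}-1)/2\approx1.56$.

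## References

Bahadur, R. R. & Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* 31, 1015–27.

Beaumont, M. A., Zhang, W. & Balding, D. J. (2002). Approximate Bayesian computation in population genetics. *Genetics* 162, 2025–35.

Bernton, E., Jacob, P. E., Gerber, M. & Robert, C. P. (2019). Approximate Bayesian computation with the Wasserstein distance. *J. R. Statist. Soc. B* 81, 235–69.

Biau, G., Cérou, F. & Guyader, A. (2015). New insights into approximate Bayesian computation. *Ann. Inst. H. Poincaré Probab. Statist.* 51, 376–403.

Chaganty, N. R. & Sethuraman, J. (1993). Strong large deviation and local limit theorems. *Ann. Probab.* 21, 1671–90.

Efron, B. (2015). Frequentist accuracy of Bayesian estimates. *J. R. Statist. Soc. B* 77, 617–46.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley.

Féray, V., Méliot, P.-L. & Nikeghbali, A. (2016). *Mod-$\phi$ Convergence*. Springer.

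Frazier, D. T., Drovandi, C. & Nott, D. J. (2021). Synthetic likelihood in misspecified models. arXiv:2104.03436.

Frazier, D. T., Martin, G. M., Robert, C. P. & Rousseau, J. (2018). Asymptotic properties of approximate Bayesian computation. *Biometrika* 105, 593–607.

Frazier, D. T., Robert, C. P. & Rousseau, J. (2020). Model misspecification in approximate Bayesian computation: consequences and diagnostics. *J. R. Statist. Soc. B* 82, 421–44.

Gouriéroux, C., Monfort, A. & Renault, E. (1993). Indirect inference. *J. Appl. Economet.* 8, S85–118.

Kelly, R. P., Warne, D. J., Frazier, D. T., Nott, D. J., Gutmann, M. U. & Drovandi, C. (2025). Simulation-based Bayesian inference under model misspecification. arXiv:2503.12315.

Legramanti, S., Durante, D. & Alquier, P. (2025). Concentration of discrepancy-based approximate Bayesian computation via Rademacher complexity. *Ann. Statist.* 53, 37–60.

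Li, W. & Fearnhead, P. (2018). On the asymptotic efficiency of approximate Bayesian computation estimators. *Biometrika* 105, 285–99.

Miller, J. W. & Dunson, D. B. (2019). Robust Bayesian inference via coarsening. *J. Am. Statist. Assoc.* 114, 1113–25.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22, 1679–706.

Ramírez-Hassan, A. & Frazier, D. T. (2022). Testing model specification in approximate Bayesian computation. arXiv preprint.

Ridgway, J. (2017). Probably approximate Bayesian computation: nonasymptotic convergence of ABC under misspecification. arXiv:1707.05987.

Schmon, S. M., Cannon, P. W. & Knoblauch, J. (2020). Generalized posteriors in approximate Bayesian computation. arXiv:2011.08644.

Zamir, R. & Rose, K. (2001). Natural type selection in adaptive lossy compression. *IEEE Trans. Inform. Theory* 47, 99–111.

## A Appendix

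### A.1 Maintained assumptions

Smooth means infinitely differentiable, and $c,C$ denote positive constants that may change from line to line.

**Assumption 1.** For $\theta$ near $\theta^*$, $\eta(z)$ has the law of $G(\theta,X_n)$, where $X_n$ takes values in a separable Hilbert space. The following hold for some $t_0>0$, uniformly in $\theta$ and $n$.

(i) For complex $t$ with $\|t\|<t_0$,
$$E_\theta\exp(n\langle t,X_n\rangle)=\exp\{n\Lambda(\theta,t)+R_n(\theta,t)\}.$$
Here $\Lambda$ and $R_n$ are holomorphic in $t$, zero at $t=0$ and bounded by $C$. For real $t$, $\Lambda$ is real and is smooth in $(\theta,t)$.

(ii) The map $G$ is smooth near $\{\theta^*,\mu(\theta^*)\}$, where $\mu(\theta)=\nabla_t\Lambda(\theta,0)$.

(iii) For real $\|t\|\le t_0/2$, let $P_{\theta,t}$ have density proportional to $\exp(n\langle t,X_n\rangle)$ with respect to $P_\theta$. Then
$$P_{\theta,t}\{\|X_n-\nabla_t\Lambda(\theta,t)\|>v\}\le Ce^{-cnv^2}\qquad(0\le v\le c).$$

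**Assumption 2.** The point $\theta^*$ is interior to $\Theta$ and $H$ is positive definite. For every neighbourhood $U$ of $\theta^*$ there is $c>0$ such that, for large $n$,
$$\sup_{\theta\notin U}P_\theta\{\|\eta(z)-b_0\|\le\epsilon^*+c\}\le e^{-cn}.$$

**Assumption 3.** The set $\Theta$ is bounded, and $\pi$ is positive and Lipschitz near $\theta^*$.

Under Assumption 1, $b(\theta)=G\{\theta,\mu(\theta)\}$ and $V(\theta)=G_x\Lambda_{tt}(\theta,0)G_x^\top$, with the derivative $G_x$ taken at $\{\theta,\mu(\theta)\}$. In finite dimension, part (iii) follows from part (i) by Chernoff's bound. The assumption holds in the following cases.

- Smooth functions of averages of independent, identically distributed vectors whose moment generating function is finite near zero and smooth in $(\theta,t)$. Here $R_n=0$.
- Sample quantiles of fixed orders, when the quantile function is smooth in its argument and in $\theta$, as for the g-and-k family. Uniform order statistics are ratios of sums of exponential variables, and $X_n$ collects these sums divided by $n$.
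- Averages along a finite Markov chain whose transition probabilities are positive and smooth in $\theta$. Here $e^\Lambda$ is the leading eigenvalue of the tilted transition matrix.
- The kernel mean of an independent sample, when the kernel is bounded and the law of one observation is smooth in $\theta$ in total variation. Part (iii) is Hoeffding's inequality in Hilbert space (Pinelis, 1994).

### A.2 Proofs of the main results

The data enter only through $a=\eta(y)$. It therefore suffices to treat deterministic sequences $a\to b_0$, with $a-b_0=O(n^{-1/2})$ in Sections A.2 and A.3. Put
$$F(\theta,x)=\|G(\theta,x)-a\|,\qquad f(\theta)=\|b(\theta)-a\|,\qquad \hat\epsilon=f(\hat\theta),$$
and let $\sigma_a$ be $\sigma$ with $a$ in place of $b_0$. By the implicit function theorem, $\hat\theta$ is a smooth function of $a$ with derivative $\Gamma$ at $b_0$.

We use $m(\gamma)=e^{\gamma^2/2}\Phi(-\gamma)$. This function is decreasing, and for $\gamma\ge-1$ it satisfies $m(\gamma)\asymp(2+\gamma)^{-1}$ and $|m'(\gamma)/m(\gamma)|\le C(2+\gamma)^{-1}$.

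We also need a Berry–Esseen bound. Let $\|t\|\le t_0/2$, and let $w$ range over a bounded set with $\Lambda_{tt}(\theta,t)[w,w]=1$. Then
$$\sup_v\big|P_{\theta,t}\{n^{1/2}\langle w,X_n-\nabla_t\Lambda(\theta,t)\rangle\le v\}-\Phi(v)\big|\le Cn^{-1/2}.\tag{A1}$$
Indeed, by Assumption 1(i) and Cauchy's estimates, the log characteristic function at $v$ is $-v^2/2+O\{(|v|+|v|^3)n^{-1/2}\}$ for $|v|\le cn^{1/2}$. For small $c$, the characteristic function is therefore within $C(|v|+|v|^3)e^{-v^2/4}n^{-1/2}$ of $e^{-v^2/2}$. Esseen's inequality (Feller, 1971, §XVI.3) bounds the left side of (A1) by a constant times $n^{-1/2}$ plus the integral of this difference against $dv/|v|$ over that range.

**Lemma 1.** *There are a closed ball $U$ around $\theta^*$ and neighbourhoods of $\epsilon^*$ and $b_0$ on which smooth functions $t,x,\tau,r$ of $(\theta,\epsilon,a)$ satisfy*
$$x=\nabla_t\Lambda(\theta,t),\quad t=-\tau\nabla_xF(\theta,x),\quad F(\theta,x)=\epsilon,\quad\langle t,x\rangle-\Lambda(\theta,t)=r^2/2.$$
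*Moreover $r=\{f(\theta)-\epsilon\}/\tilde\sigma(\theta,\epsilon)$, where $\tilde\sigma$ is smooth and positive with $\tilde\sigma\{\theta,f(\theta)\}=\sigma_a(\theta)$, and $\tau=r\{1+O(r)\}/\sigma_a(\theta)$.*

*The map $\theta\mapsto r$ is uniformly strongly convex on $U$ and has an interior minimiser $\theta_\epsilon$. Its Hessian there tends to $H/(\epsilon^*\sigma_*)$ as $(\epsilon,a)\to(\epsilon^*,b_0)$. The minimum $\rho$ is strictly decreasing in $\epsilon$ and vanishes at $\hat\epsilon$. For a smooth curve $\vartheta$ with $\vartheta(0)=\theta^*$ and $\vartheta'(0)=v_*$,*
$$\theta_\epsilon=\vartheta(\rho)+O(\|a-b_0\|),\qquad\theta_\epsilon=\hat\theta+\rho v_*+O(\rho^2+|\rho|\,\|a-b_0\|).\tag{A2}$$

*Proof.* At $\tau=0$, the equation $t+\tau\nabla_xF\{\theta,\nabla_t\Lambda(\theta,t)\}=0$ has the solution $t=0$, and its derivative in $t$ is the identity. It thus has a smooth solution for small $\tau$. Along this solution, $F(\theta,x)=f(\theta)-\tau\sigma_a^2(\theta)+O(\tau^2)$. Hence $F(\theta,x)=\epsilon$ determines $\tau$ smoothly.

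Let $J=\langle t,x\rangle-\Lambda(\theta,t)$. Then
$$\partial_\epsilon J=\langle t,\partial_\epsilon x\rangle=-\tau\langle\nabla_xF,\partial_\epsilon x\rangle=-\tau .$$
At $\epsilon=f(\theta)$ we have $J=\partial_\epsilon J=0$ and $\partial_\epsilon^2J=\sigma_a^{-2}$. Taylor's formula with integral remainder gives $J=(f-\epsilon)^2/(2\tilde\sigma^2)$, with $\tilde\sigma$ as stated. This defines $r$ and gives the formula for $\tau$.

At $(\theta^*,\epsilon^*,b_0)$ we have $r=0$, $\nabla_\theta r=0$, $\nabla^2_\theta r=H/(\epsilon^*\sigma_*)$ and $\partial_\epsilon r=-1/\sigma_*$. This yields the convexity, the smoothness of $\theta_\epsilon$ and the monotonicity of $\rho$. At $\epsilon=\hat\epsilon$, $r$ is non-negative and vanishes at $\hat\theta$, so $\rho=0$ and $\theta_\epsilon=\hat\theta$.

We may therefore use $(\rho,a)$ as coordinates in place of $(\epsilon,a)$. Define $\vartheta(\rho)$ to be $\theta_\epsilon$ at $a=b_0$, which gives the first part of (A2). The first-order condition for $\theta_\epsilon$ is $\nabla f(\theta_\epsilon)=\rho\nabla_\theta\tilde\sigma(\theta_\epsilon,\epsilon)$. Since $\nabla f(\hat\theta)=0$, we have $\nabla_\theta\tilde\sigma(\hat\theta,\hat\epsilon)=\nabla\sigma_a(\hat\theta)$. Expanding around $\hat\theta$ gives the second part of (A2), and so $\vartheta'(0)=v_*$. ∎

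**Lemma 2.** *After shrinking these neighbourhoods, and uniformly over $r\ge0$, both $P_\theta(D<\epsilon)$ and $P_\theta(D\le\epsilon)$ equal*
$$\Phi(-n^{1/2}r)\exp[O\{(r+n^{-1/2})\log n\}].$$

*Proof.* Put $g=\nabla_xF(\theta,x)$ and $\sigma_t^2=\Lambda_{tt}(\theta,t)[g,g]$, and define
$$W=-n^{1/2}\langle g,X_n-x\rangle/\sigma_t,\qquad\gamma=n^{1/2}\tau\sigma_t,\qquad Q=n\|X_n-x\|^2 .$$
For any event $\mathcal A$, a change of measure gives
$$P_\theta(\mathcal A)=e^{-nr^2/2+R_n(\theta,t)}E_{\theta,t}(e^{-\gamma W};\mathcal A).\tag{A3}$$

Fix $v_0>0$ so small that Assumption 1(iii) applies up to $v_0$, and that on $\{Q\le nv_0^2\}$
$$|D-\epsilon+n^{-1/2}\sigma_tW|\le CQ/n.\tag{A4}$$
Shrink the neighbourhoods so that $\|x-\mu(\theta)\|\le v_0/2$ and $r$ is small relative to $v_0$. Assumption 1(iii) at $t=0$ then gives $P_\theta(Q>nv_0^2)\le n^{-2}\Phi(-n^{1/2}r)$ for large $n$. This part may be discarded.

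On $\{D\le\epsilon,\ Q\le nv_0^2\}$, inequality (A4) gives $e^{-\gamma W}\le e^{C\tau Q}$. The tilted tail of $Q$ is at most $Ce^{-cq}$ for $q\le nv_0^2$. So if $\tau$ is small and $K$ is a large constant, the range $K\log n<Q\le nv_0^2$ contributes $O(n^{-2})$ to the expectation in (A3). Also $P_{\theta,t}(Q>K\log n)=O(n^{-2})$.

On $\{Q\le K\log n\}$, both events in the lemma contain $\{W\ge\kappa\}$ and are contained in $\{W\ge-\kappa\}$, where $\kappa=Cn^{-1/2}\log n$. For $w=\pm\kappa$, integration by parts and (A1) give
$$E_{\theta,t}(e^{-\gamma W};W\ge w)=e^{-\gamma w}\{e^{-w^2/2}m(\gamma+w)+O(n^{-1/2})\}.$$
The ratio $n^{-1/2}/m(\gamma)=O(n^{-1/2}+\tau)$ is small. The expectation in (A3) is therefore $m(\gamma)\exp[O\{(1+\gamma)\kappa\}]$.

Finally, $R_n(\theta,t)=O(\tau)$ and $\gamma=n^{1/2}r\{1+O(r)\}$, so $m(\gamma)=m(n^{1/2}r)e^{O(r)}$. Substitution in (A3) proves the lemma. ∎

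For $\rho>0$, define
$$\bar\rho=n^{1/2}\rho,\qquad\lambda=n\rho/(\epsilon^*\sigma_*),\qquad h=\lambda^{1/2}(\theta-\theta_\epsilon).$$

**Lemma 3.** *There are constants $L_0$ and $c_0>0$ such that the following hold for $L_0\le L\le c_0n$ and large $n$.*

*(i) The tolerance of $\Pi_\alpha$ has $\bar\rho\ge1$ and $\bar\rho^2\asymp L$. If $L\to\infty$, then $\bar\rho=(2L)^{1/2}+o(1)$.*

*(ii) We have $\Pi_\alpha(U^c)\le e^{-cn}$. For $\theta\in U$, the density of $h$ is at most $C\exp(-c\|h\|^2+C\rho\log n)$.*

*(iii) If $L\to\infty$ and $\rho\log n\to0$, then $h$ converges to $N(0,H^{-1})$ in total variation and in all moments. Its mean is $O(\lambda^{-1/2}+\rho\log n)$.*

*Proof.* Take any $\epsilon$ with $n^{-1/2}\le\rho\le\rho_0$, where $\rho_0$ is a small constant. For $\theta\in U$ let $\Delta=r-\rho$, so that $n\rho\Delta\asymp\|h\|^2$. Lemma 2 gives
$$\frac{P_\theta(\text{accept})}{\Phi(-\bar\rho)}=\frac{m(n^{1/2}r)}{m(\bar\rho)}\exp\Big[-n\rho\Delta-\frac{n\Delta^2}2+O\{(\rho+\Delta)\log n\}\Big].\tag{A5}$$
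The ratio of the $m$ terms lies between $\exp(-C\|h\|^2/\bar\rho^2)$ and one. Moreover, $n\Delta^2\asymp\|h\|^4/\bar\rho^2$ and $\Delta\log n=o(n\rho\Delta)$. Hence (A5) is at most $\exp(-c\|h\|^2+C\rho\log n)$ on $U$, and at least $c\exp(-C\rho\log n)$ when $\|h\|\le1$.

By Assumption 2, $U^c$ contributes at most $e^{-cn}$ to the acceptance probability. If $\rho_0$ is small, this is exponentially smaller than the contribution of $U$. Integration gives (ii) and
$$\alpha=\lambda^{-p/2}\Phi(-\bar\rho)\,e^{O(1+\rho\log n)} .$$
Since $\lambda\asymp n^{1/2}\bar\rho$, this is equivalent to
$$L=\bar\rho^2/2+(p/2+1)\log\bar\rho+O(1+\bar\rho\,n^{-1/2}\log n).$$
Thus $L=O(1)$ at $\bar\rho=1$, and $L\ge n\rho_0^2/3$ at $\rho=\rho_0$. The acceptance probability is monotone in $\epsilon$, so every $L$ in $[L_0,c_0n]$ has its tolerance in the range considered. The last display now gives (i).

In case (iii), the right side of (A5) converges to $\exp(-h^\top Hh/2)$ for each $h$, by Lemma 1. Dominated convergence gives the convergence in total variation and in moments, with $U^c$ negligible because $\Theta$ is bounded.

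To bound the mean, compare $h$ with $-h$ over $\|h\|\le c\lambda^{1/2}$; the remaining region has mass $O(e^{-c\lambda})$. The two values of $\Delta$ differ by $O(\lambda^{-3/2}\|h\|^3)$. By (A5) and the Lipschitz property of $\pi$, the two log densities differ by at most
$$C(\lambda^{-1/2}+\rho\log n)(1+\|h\|^5).$$
Now apply $|e^x-e^{x'}|\le|x-x'|(e^x+e^{x'})$ and the bound in (ii). ∎

*Proof of Theorem 1 and Corollary 1.* By Lemma 3(i), $\rho=(2L/n)^{1/2}+o(n^{-1/2})$, so $\rho\log n\to0$. By Lemma 3(iii), $\Pi_\alpha$ is close in total variation to $N(\theta_\epsilon,\lambda^{-1}H^{-1})$, whose covariance is $(2nL)^{-1/2}\Sigma_*\{1+o(1)\}$. By (A2), the centre differs from $\vartheta\{(2L/n)^{1/2}\}$ by $O(n^{-1/2})=o(\lambda^{-1/2})$. This proves the theorem.

The distance from $\theta_j^*$ to the $j$th coordinate of the centre, measured in posterior standard deviations, converges to $(2\ell)^{3/4}|v_{*j}|/(\Sigma_{*jj})^{1/2}$. The corollary follows. ∎

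*Proof of Theorem 2.* Here $\bar\rho\to\infty$ and $\rho=o(n^{-1/4})$. Lemma 3(iii) gives
$$\bar\theta_\alpha-\theta_\epsilon=O(\lambda^{-1}+\lambda^{-1/2}\rho\log n)=o(n^{-1/2}).$$
The second part of (A2) and Lemma 3(i) give $\theta_\epsilon=\hat\theta+(2L/n)^{1/2}v_*+o(n^{-1/2})$. The limit law follows from $\hat\theta-\theta^*=\Gamma(a-b_0)+o(n^{-1/2})$. Averaging $\delta$ draws adds an error $O_P\{\delta^{-1/2}(nL)^{-1/4}\}$, which is $o_P(n^{-1/2})$ when $\delta^2L/n\to\infty$. ∎

*Proof of Theorem 3.* For (i), pass to a subsequence on which either $L=O(n^{1/3})$ or $L/n^{1/3}\to\infty$. In the first case the bias is at most of the order of the spread, and Theorem 1 gives the claim.

In the second case $\rho\asymp(L/n)^{1/2}$ is the dominant term. For small $c_0$, (A2) and $v_*\ne0$ give $\|\theta_\epsilon-\theta^*\|\asymp\rho$. For any fixed $c'>0$, Lemma 3(ii) gives
$$\Pi_\alpha(\|\theta-\theta_\epsilon\|>c'\rho)\le C\exp(-cn\rho^3+C\rho\log n)+e^{-cn}.$$
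This tends to zero, because $n\rho^3\to\infty$ and $n\rho^2/\log n\to\infty$.

For (ii), take any sequence $\alpha\ge e^{-c_0n}$, and a subsequence on which $L$ diverges to infinity or is bounded above. In the first case, apply (i) and the inequality $(nL)^{-1/4}+(L/n)^{1/2}\ge n^{-1/3}$. In the second case, the posterior density near $\theta^*$ is at most $\pi/\alpha\le Cn^{p/4}$. The ball of radius $d_n$ then has mass $O\{(n^{1/4}d_n)^p\}=o(1)$.

For a kernel, write $K(D)=\int_0^11\{K(D)>v\}\,dv$. Each set $\{K>v\}$ is an interval starting at zero, with some prior predictive probability $\alpha(v)$. The posterior is thus a mixture of the laws $\Pi_{\alpha(v)}$, with weights proportional to $\alpha(v)$. The components with $\alpha(v)<e^{-c_0n}$ have total weight at most $e^{-c_0n/2}$. ∎

### A.3 Regression adjustment

Here $\lambda=n^{1/2+o(1)}$, and $\omega=\lambda n^{-1/2}$ is asymptotic to $(2L)^{1/2}/(\epsilon^*\sigma_*)$. We write $\tilde O(c_n)$ for a quantity bounded by $c_nn^{o(1)}$. For a random variable under $\Pi_\alpha$, the bound is meant in the norm of every fixed moment.

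Recall that $u=u(\theta^*)$ satisfies $B^\top u=0$. Choose a $(k-p-1)\times k$ matrix $M_1$ with $M_1B=0$, $M_1Vu=0$ and $M_1VM_1^\top=I$, and let $A$ stack $M$ above $M_1$. Then
$$AVu=0,\qquad AVA^\top=\operatorname{diag}(\Sigma_0,I),$$
and the rows of $A$ together with $u^\top$ form a basis. Put $T=\lambda\epsilon^*(\epsilon-D)$ and $\xi=n^{1/2}\{\eta(z)-b(\theta)\}$, with $\xi=0$ when $\theta\notin U$.

**Lemma 4.** *Under $\Pi_\alpha$, in the setting of Theorem 4, $\xi=\tilde O(1)$. The triple $(h,T,A\xi)$ converges in distribution and in all moments to independent $N(0,H^{-1})$, standard exponential and $N(0,AVA^\top)$ variables. The covariances of $M\xi$ with $M_1\xi$, with $T$ and with any fixed polynomial in $h$ are $O(n^{-1/15})$.*

*Proof.* Let $\bar q=(\bar\rho+\log^2n)\log n=n^{o(1)}$, and
$$\mathcal G=\{\|h\|\le\log n,\ \ n^{1/2}\|X_n-\mu(\theta)\|\le\bar q\}.$$
Lemma 3, Assumption 1(iii) and $\log(1/\alpha)=O(\bar\rho^2+\log n)$ give $\Pi_\alpha(\mathcal G^c)\le\exp(-c\log^2n)$. Since $\theta$ and $\eta(z)$ are bounded under $\Pi_\alpha$, the event $\mathcal G^c$ contributes less than any power of $1/n$ to all moments below. In particular, $\xi=\tilde O(1)$.

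Let $\xi^\circ=n^{1/2}G_x\{X_n-\mu(\theta)\}$, with $G_x$ evaluated at $\{\theta^*,\mu(\theta^*)\}$, and let $W=u^\top\xi^\circ/\sigma_*$. On $\mathcal G$ we have $\theta-\theta^*=\tilde O(n^{-1/4})$, and so
$$\xi=\xi^\circ+\tilde O(n^{-1/4}),\qquad D=f(\theta)-n^{-1/2}\sigma_*W+\tilde O(n^{-3/4}).$$

Fix $\theta$ with $\|h\|\le\log n$, and fix $x\in[0,\log^2n]$. Put
$$q_x=n^{1/2}\{f(\theta)-\epsilon\}/\sigma_*+x/\bar\rho .$$
Then $\bar\rho/2\le q_x\le C(\bar\rho+\log^2n)$. On $\mathcal G$, the event that the draw is accepted with $T\ge x$ lies between two events of the form $\{W\ge q_x\pm\tilde O(n^{-1/4})\}$.

For $q$ in this range and $\|v\|\le1$, tilt $P_\theta$ by $\exp(qW+v^\top A\xi^\circ)$. This corresponds to $t=\tilde O(n^{-1/2})$. By Assumption 1(i) and $AVu=0$, the log normalising constant is
$$(q^2+v^\top AVA^\top v)/2+\tilde O(n^{-1/4}).$$
By (A1), the tilted distribution function of $W-q$ is within $\tilde O(n^{-1/4})$ of $\Phi$. Integrating $e^{-q(W-q)}$ over $\{W\ge q\}$, as in Lemma 2, gives
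$$E_\theta(e^{v^\top A\xi^\circ};W\ge q)=\Phi(-q)\,e^{v^\top AVA^\top v/2}\{1+\tilde O(n^{-1/4})\}.\tag{A6}$$
Shifting $q$ by $\tilde O(n^{-1/4})$ leaves the form of (A6) unchanged. So does intersecting with $\mathcal G$, by the Cauchy–Schwarz inequality and the choice of $\bar q$.

Take $v=0$ in (A6). Given $\theta$, acceptance and $\mathcal G$, the probability that $T\ge x$ is
$$\frac{\Phi(-q_0-x/\bar\rho)}{\Phi(-q_0)}\{1+\tilde O(n^{-1/4})\}.$$
This is at most $Ce^{-x/2}$. For bounded $h$ and $x$ it converges to $e^{-x}$, because $q_0/\bar\rho\to1$. Since $T\le Cn$, values $T>\log^2n$ are negligible in all moments.

For general $v$, (A6) describes the moment generating function of $A\xi^\circ$ given $\theta$, acceptance, $\mathcal G$ and $T\ge x$. On the unit ball it is within $O(n^{-1/5})$ of that of $N(0,AVA^\top)$. With Lemma 3(iii), this proves the joint convergence and bounds all moments.

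Finite differences with step $n^{-1/15}$ show that the conditional first and second moments of $A\xi^\circ$ are within $O(n^{-1/15})$ of their Gaussian values. Averaging over $\theta$, and using $T=\int_0^\infty1(T\ge x)\,dx$, gives the covariance bounds. ∎

*Proof of Theorem 4.* Condition on $\hat\alpha$, so that the draws are independent. Put $\mathcal Q=\nabla^2b(\theta^*)[h,h]/2$. Since $\theta_\epsilon-\theta^*=\tilde O(n^{-1/2})$,
$$\eta(z)=b(\theta^*)+B(\theta-\theta^*)+\lambda^{-1}\mathcal Q+n^{-1/2}\xi+\tilde O(n^{-3/4}).$$
Next write $D=\|\epsilon^*u-w\|$, where $w=\eta(z)-b(\theta^*)-(a-b_0)$. Expanding the norm and using $B^\top u=0$ gives
$$D=\epsilon^*-u^\top w+\frac{\|Bh\|^2}{2\lambda\epsilon^*}+\tilde O(n^{-3/4}).$$

Least squares is equivariant under invertible linear changes of the regressors, and reproduces linear functions of them exactly. We may therefore regress $Y=\lambda\{\theta-M\eta(z)\}$ on
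$$S=(S_1,S_2,S_3)=\{\lambda^{1/2}M\eta(z),\ n^{1/2}M_1\eta(z),\ \lambda\epsilon^*u^\top\eta(z)\}.$$
Up to additive constants and errors $\tilde O(n^{-1/4})$, the two expansions give
$$S_1=h,\qquad S_2=M_1\xi+\omega^{-1}M_1\mathcal Q,\qquad S_3=T+\tfrac12\|Bh\|^2,\qquad Y=-\omega M\xi-M\mathcal Q.$$

We now apply Lemma 4 and the Gaussian identity $\operatorname{cov}(h^\top C_1h,h^\top C_2h)=2\operatorname{tr}(C_1H^{-1}C_2H^{-1})$ for symmetric $C_1,C_2$. The sample covariance of $S$ converges to $\operatorname{diag}(H^{-1},I,\varsigma^2)$. The sample covariances of $\mathcal Q$ with $S_1,S_2,S_3$ converge to $0,0,\chi/2$.

The population covariance of $S$ with $M\xi$ is $O(n^{-1/15})=o(\omega^{-1})$. By Lyapunov's theorem, the corresponding sample covariance differs from it by $\delta^{-1/2}$ times an asymptotically centred normal array. The block of that array for $S_3$ has limiting covariance $\varsigma^2\Sigma_0$.

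Hence all the fitted coefficients are $O_P(1+\omega\delta^{-1/2})$, and the coefficient of $S_3$ is
$$\hat c_3=-\frac{M\chi}{2\varsigma^2}+\frac{\omega}{\varsigma\,\delta^{1/2}}Z_n+o_P(1+\omega\delta^{-1/2}),\qquad Z_n\Rightarrow N(0,\Sigma_0).$$

The average $\bar\theta_{\rm adj}$ is the fitted value of $\theta$ at $\eta=a$. With bars denoting sample averages, it equals
$$\bar\theta+M(a-\bar\eta)+\big(\lambda^{-1/2}\hat c_1M+\omega^{-1}\hat c_2M_1+\epsilon^*\hat c_3u^\top\big)(a-\bar\eta).$$
Since $\bar\theta\to\theta^*$, $a-\bar\eta\to\epsilon^*u$ and $\omega\to\infty$, this is the stated expansion.

Finally, $n^{1/2}(\theta^i_{\rm adj}-\bar\theta_{\rm adj})$ is $\omega^{-1}$ times the $i$th residual of the regression of $Y$ on $S$. It differs from $-M(\xi^i-\bar\xi)$ by a term whose root mean square over $i$ is $O_P(\omega^{-1}+\delta^{-1/2})$. Lemma 4 gives the last assertion. ∎

### A.4 The extrapolation algorithm

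*Proof of Theorem 5.* Let $a\to b_0$, and put $\psi(\theta)=f^2(\theta)-\hat\epsilon^2$ and $s=\epsilon^2-\hat\epsilon^2$. We first consider tolerances with $s\asymp n^{-\nu}$.

The function $\psi$ is smooth in $(\theta,a)$, even when $\epsilon^*=0$. By the Morse lemma with parameters, there are coordinates $\theta=\Psi(w)$ near $\theta^*$ such that $\psi=\|w\|^2$, $\Psi(0)=\hat\theta$ and $\nabla\Psi(0)\to H^{-1/2}$. The derivatives of $\Psi$ are bounded uniformly in $a$.

Let $\iota=K(\log n/n)^{1/2}$ with $K$ large. By Assumptions 1(iii) and 2, we may restrict to this neighbourhood and to $\|X_n-\mu(\theta)\|\le\iota$, at the cost of an arbitrarily high power of $1/n$. Then $|D-f|\le C\iota$. Hence acceptance coincides with $\{\psi\le s\}$ outside the window $|\psi-s|\le C\epsilon\iota$. Note that $\epsilon\ge s^{1/2}$ and $\epsilon\iota/s\to0$.

Inside the window, $f=\epsilon+O(\iota)$, and $D$ equals $f$ plus a linear function of $X_n-\mu(\theta)$, up to $O(\iota^2/\epsilon)$. Since $V$ is positive definite, (A1) gives
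$$P_\theta(\text{accept})=\Phi\Big\{\frac{n^{1/2}(\epsilon-f)}{\sigma_a(\theta)}\Big\}+O\Big(\frac{\log n}{n^{1/2}\epsilon}\Big).$$
Consider a ray $w=\psi^{1/2}\omega$ with $\|\omega\|=1$, and let $\sigma_\omega$ be the value of $\sigma_a$ where $\psi=s$. Across the window, $\theta$ moves by $O(\epsilon\iota s^{-1/2})$ and $\nabla\sigma_a=O(1/\epsilon)$. Also $\epsilon-f=(s-\psi)\{1+O(\iota/\epsilon)\}/(2\epsilon)$. Therefore
$$P_\theta(\text{accept})=\Phi\Big\{\frac{n^{1/2}(s-\psi)}{2\epsilon\sigma_\omega}\Big\}+O\Big\{\frac{\log n}{(ns)^{1/2}}\Big\}.$$
The leading term minus $1(\psi\le s)$ is an odd function of $\psi-s$.

Let $\varphi$ be one of $\pi$, $\pi\cdot(\theta-\hat\theta)$ and $\pi\cdot\{b(\theta)-b(\hat\theta)\}$. Put $|\varphi|=1$ in the first case and $|\varphi|=s^{1/2}$ in the others. Integrate along rays. The weight, including the Jacobian, varies across the window by a fraction $O(\epsilon\iota/s)$ of its bound $|\varphi|s^{p/2-1}$, and its constant part cancels by oddness. Thus
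$$\int\varphi\,\{P_\theta(\text{accept})-1(\psi\le s)\}\,d\theta=O(|\varphi|\,s^{p/2}\kappa),\qquad\kappa=\frac{\log^2n}{ns^2}.$$

Over the ball $\|w\|^2\le s$, the odd terms of a Taylor expansion integrate to zero. Hence there are bounded quantities $c_a$, $m_a$ and $m_a'$, not depending on $s$ and with $c_a$ bounded away from zero, such that
$$\alpha=c_as^{p/2}\{1+O(s+\kappa)\},\tag{A7}$$
$$E_\alpha\theta=\hat\theta+sm_a+o(n^{-1/2}),\qquad E_\alpha b(\theta)=b(\hat\theta)+sm_a'+o(n^{-1/2}).\tag{A8}$$
The errors in (A8) are $O(s^2+s^{1/2}\kappa)$, which is $o(n^{-1/2})$ because $1/4<\nu<1/3$.

By (A7) and monotonicity, the two tolerances of Algorithm 2 do have $s_1,s_2\asymp n^{-\nu}$ in probability. Their acceptance probabilities are in the ratio $2^{p/2}\{1+O_P(\delta^{-1/2})\}$. So
$$s_2-2s_1=O_P\{s_1(s_1+\kappa+\delta^{-1/2})\}=o_P(n^{-1/2}).$$
Each sample average has Monte Carlo error $O_P\{(s_1/\delta)^{1/2}\}=o_P(n^{-1/2})$. The terms in $m_a$ cancel, and $\tilde\theta=\hat\theta+o_P(n^{-1/2})$.

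Under $\Pi_\alpha$, $s^{-1/2}w$ converges to the uniform law on the unit ball, whose covariance is $I/(p+2)$. In all moments,
$$\theta-\hat\theta=H^{-1/2}w+o(s^{1/2}),\qquad\eta(z)-b(\hat\theta)=B(\theta-\hat\theta)+o(s^{1/2}),$$
and $\epsilon^2-D^2=s-\|w\|^2+o(s)$. After multiplication by $(p+2)/s_1$, the statistics $\widehat{\rm cov}(\theta)$, $\widehat{\rm cov}(\theta,\eta)$ and ${\rm ave}(\epsilon^2-D^2)$ therefore converge in probability to $H^{-1}$, $H^{-1}B^\top$ and $2$. It follows that $\hat\Gamma\to\Gamma$ and $\hat B\to B$. Since $\hat\theta-\theta_n^*=\{\Gamma+o_P(1)\}\{\eta(y)-b_n\}$, the $\chi^2_p$ limit follows.

Suppose now that $b_n=b(\theta^*)+n^{-1/2}\zeta$. Then $\hat\epsilon=O_P(n^{-1/2})$ and $\epsilon\asymp s^{1/2}$, so the window has posterior mass $O(\iota s^{-1/2})$. Within the window, $\eta(z)-b(\theta)=O(\iota)$. For $\psi$ below the window, acceptance is automatic. There $\eta(z)-b(\theta)$ has mean $O(\iota^2)$, by Taylor expansion and $E_\theta X_n=\mu(\theta)+O(1/n)$. Thus
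$$E_\alpha\{\eta(z)-b(\theta)\}=O(\iota^2s^{-1/2})=o(n^{-1/2}).$$
With (A8), this gives $\tilde\eta=b(\hat\theta)+o_P(n^{-1/2})$, and so
$$\eta(y)-\tilde\eta=\eta(y)-b(\theta^*)-B(\hat\theta-\theta^*)+o_P(n^{-1/2}).$$
Minimising over $t$ removes the term in $B$. What remains is the squared length of the projection of an asymptotically $N(V_0^{-1/2}\zeta,I)$ vector onto the orthogonal complement of the columns of $V_0^{-1/2}B$. This has the stated limit.

If $\epsilon^*>0$, then $\eta(y)-\tilde\eta\to\epsilon^*u$ in probability. This vector is non-zero and orthogonal to the columns of $B$, so $\mathcal J/n$ has a positive limit. ∎
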